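# The law of large numbers for Dyson Brownian motion with a measurable drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Xie proved uniqueness for the McKean–Vlasov equation of generalized Dyson Brownian motion, and hence the law of large numbers, for $C^2$ potentials with $V''$ bounded below. We remove both the smoothness and the semiconvexity: the drift may be any locally bounded Borel function satisfying their non-explosion condition. The proof shows that the limiting flow is nonexpansive in Kolmogorov distance. We also obtain the optimal rate $\log N/N$ for Lipschitz drifts, and convergence to a stationary state for confining drifts without convexity.

## 1. Introduction

Let $\beta\ge1$ and consider

$$d\lambda_i=\sqrt{\frac{2}{\beta N}}\,dW_i+\frac1N\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}+b(\lambda_i)\,dt,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{\lambda_i(t)},\tag{1.1}$$

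started from distinct deterministic points. A potential $V$ corresponds to $b=-V'/2$. Our standing assumption is

**(A)** $b:\mathbb R\to\mathbb R$ is Borel and locally bounded, and $xb(x)\le\gamma(1+x^2)$ for some $\gamma>0$.

For $b=0$, (1.1) has a unique non-colliding solution [RS, AGZ]. Under (A), Girsanov's theorem gives a solution, unique in law, up to the exit from any bounded set. It does not explode, because the drift of $\langle\mu^N_t,x^2\rangle$ is at most $C(1+\langle\mu^N_t,x^2\rangle)$.

A *weak solution* of the McKean–Vlasov equation is a weakly continuous curve $(\mu_t)_{t\ge0}$ of probability measures such that, for all $f\in C_c^2(\mathbb R)$,

$$\langle\mu_t,f\rangle-\langle\mu_0,f\rangle=\int_0^t\Big[\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\mu_s(dx)\mu_s(dy)+\langle\mu_s,bf'\rangle\Big]ds.\tag{1.2}$$

We write $F_\mu(x)=\mu((-\infty,x])$ and $d_K(\mu,\nu)=\sup|F_\mu-F_\nu|$.

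### Previous results

*Uniqueness and the law of large numbers.* The case of quadratic $V$ is classical [RS]. Li, Li and Xie [LLX, Theorems 1.3–1.4] treat $V\in C^2$ with $V''\ge K$, under growth conditions. Guillin, Le Bris and Monmarché [GLM] obtain quantitative, uniform-in-time results in a convex setting.

Bertucci, Debbah, Lasry and Lions [BDLL] introduced a comparison principle for the distribution function. It gives uniqueness of viscosity solutions when $b(x)-b(y)\ge-c(x-y)$ for $x\ge y$; see also [BLL].

To my knowledge, every existing uniqueness theorem needs a one-sided Lipschitz condition on $b$. Bertucci, Lions and Souganidis [BLS] describe well-posedness for general, possibly time-dependent, drifts as mostly open.

*Rates.* For semiconvex $V\in C^4$, bounded initial data and $t\le(\log N)^{-2}$, Huang and Landon [HL] prove a local law, and rigidity with an error of $(\log N)^{3+\varepsilon}$ particles. Yu [Yu] obtains an error of $O(\log N)$ particles for a related model, Siegel Brownian motion.

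*Long times.* Convergence to equilibrium is known for convex $V$ [LLX]. It is also known for $V=x^4/4+cx^2/2$ with $c\ge-2$ and compactly supported data [DGM]. See [Mu] for further non-convex cases.

### New results

**Theorem 1.** Assume (A).

(a) For every probability measure $\mu_0$ there is exactly one weak solution. It has no atoms for $t>0$, and it has a density in $L^3_{\rm loc}((0,\infty)\times\mathbb R)$.

(b) Let $\mu^1,\mu^2$ be weak solutions for drifts $b_1,b_2$ satisfying (A), with $b_1\ge b_2$ a.e. Then
$$D(t)=\sup_x\big(F_{\mu^1_t}(x)-F_{\mu^2_t}(x)\big)$$
is nonincreasing. In particular, if $b_1=b_2$, then $d_K(\mu_t^1,\mu_t^2)$ is nonincreasing.

(c) Suppose $\mu^N_0\to\mu_0$ weakly. Then almost surely, for any coupling of the systems (1.1), $\mu^N\to\mu$ in $C([0,T],\mathcal P(\mathbb R))$ for all $T$. Moreover $\sup_{\tau\le t\le T}d_K(\mu^N_t,\mu_t)\to0$ for all $0<\tau<T$.

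Thus $V$ need only be locally Lipschitz, and no moment condition is imposed. Propagation of chaos in the form of [LLX, Theorem 1.5] follows from (c) by dominated convergence. The theorem is an analogue of the Zvonkin–Veretennikov theorem, with repulsion in the role of noise. The proof uses that $b$ is independent of time.

**Theorem 2.** Let $b$ be globally Lipschitz and $T,R,k>0$. There is $C=C(b,T,R,k)$ with the following property. For all $\beta\ge1$, $N\ge2$, initial points in $[-R,R]$, and every weak solution $\mu$, with probability at least $1-N^{-k}$,
$$\sup_{1/N\le t\le T}d_K(\mu^N_t,\mu_t)\le d_K(\mu_0^N,\mu_0)+C\,\frac{\log N}{N}.$$

The order is optimal. Take $b=0$, $\beta=2$, $\mu_0=\mu_0^N$, and let the initial points merge at $0$. Then $\mu_1^N$ becomes the GUE spectral measure, whose Kolmogorov distance to the semicircle law is of exact order $\log N/N$ in probability [CFLW].

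**Theorem 3.** Assume (A), and that $\operatorname{sgn}(x)b(x)\le-c<0$ for large $|x|$.

(a) Every weak solution converges in $d_K$ to a stationary solution as $t\to\infty$.

(b) Let $\sigma$ be stationary, and put $v=H\sigma+b$, where $H\sigma(x)={\rm p.v.}\int\frac{\sigma(dy)}{x-y}$. Suppose $v\le0$ a.e. on $\{F_\sigma>0\}$ and $v\ge0$ a.e. on $\{F_\sigma<1\}$. Then every weak solution converges to $\sigma$.

### Method and credits

We compare distribution functions, as in [BDLL]. The Crandall–Lions doubling of variables normally evaluates $b$ at two different points, which requires regularity. We double only the time variable. A running maximum in space then produces a set of contact points of positive measure, and at almost every such point a blow-up replaces $b$ by a constant.

The blow-up uses a local version of the free entropy estimate of [Vo, BS, BLS]. Section 5 uses an occupation estimate in the spirit of Krylov. Section 6 uses characteristics as in [HL], applied to the smoothed counting function as in [BLZ, Yu].

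## 2. Notation and first estimates

Let
$$P_\eta(x)=\frac{\eta}{\pi(x^2+\eta^2)},\qquad \Lambda f(x)={\rm p.v.}\int\frac{f(x)-f(y)}{(x-y)^2}\,dy.$$
If $f$ is absolutely continuous with $f'\in L^1$, integration by parts gives $\Lambda f(x)=Hf'(x)$ whenever $f'(x)$ and $Hf'(x)$ exist.

We use the boundedness of $H$ on $L^p$ for $1<p<\infty$, and the weak $(1,1)$ bounds for $H$ and for the Hardy–Littlewood maximal operator $\mathcal M$. For compactly supported $f\in L^3$, integrating the square and the cube of the Hardy function $Hf-i\pi f$ gives

$$\int f\,Hf=0,\qquad \int f\,(Hf)^2=\frac{\pi^2}3\int f^3.\tag{2.1}$$

For a finite positive measure $m$ and $z=x+i\eta$ with $\eta>0$, put
$$G(z)=\int\frac{m(dy)}{z-y}=h(z)-i\pi\rho(z),\qquad U(z)=P_\eta*F_m(x).$$
With $H$ and $\Lambda$ acting in $x$,

$$\partial_xU=\rho=P_\eta*m,\qquad \Lambda U=H\rho=h=-\pi\partial_\eta U,\qquad |G'|\le\frac{\pi\rho}{\eta}\le\frac{|G|}\eta.\tag{2.2}$$

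For a probability measure $m$ and $r>0$,

$$m([x-r,x+r])\le2\pi r\rho(x+ir),\qquad |U(x+i\eta)-F_m(x)|\le m([x-r,x+r])+\frac\eta r.\tag{2.3}$$

For a weak solution $\mu$, put $e(t)=\int\frac{|b(y)|}{1+y^2}\mu_t(dy)$. Let $B_r(x)=\sup_{|y-x|\le r}|b(y)|$. Splitting at $|y-x|=1$ gives

$$\frac\pi\eta\,P_\eta*(|b|\mu_t)(x)=\int\frac{|b(y)|}{|z-y|^2}\,\mu_t(dy)\le B_1(x)\frac{\pi\rho}\eta+4(1+x^2)e(t).\tag{2.4}$$

**Lemma 1.** For a weak solution, $e\in L^1(0,T)$ for all $T$, and (1.2) holds for every $f\in C_b^2$ with $|f'(y)|\le C/(1+y^2)$. In particular $U$ and $G$ are absolutely continuous in $t$, and

$$\partial_tU=-\rho h-P_\eta*(b\mu_t),\qquad \partial_tG=-GG'+\int\frac{b(y)}{(z-y)^2}\,\mu_t(dy).\tag{2.5}$$

*Proof.* Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(-2,2)$ is even, equals $1$ on $[-1,1]$, and is nonincreasing on $[0,\infty)$. Testing (1.2) with $\chi_R$ gives $\int_0^T\langle\mu_t,b\chi_R'\rangle dt\to0$ as $R\to\infty$. By (A), $b\chi_R'\ge-C1_{|y|\ge R}$. Hence $\int_0^T\langle\mu_t,|b\chi_R'|\rangle dt\to0$.

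Testing with $f\chi_R$ now proves (1.2) for $f\in C_b^2$, with the drift term read as $\lim_R\int\langle\mu_s,bf'\chi_R\rangle ds$. For $f=-(1+y^2)^{-1/2}$ we have $bf'\le\gamma$, so monotone convergence shows that $bf'$ is integrable. Thus $e\in L^1(0,T)$, and dominated convergence gives the second claim. For (2.5), take $f(y)=\int_y^\infty P_\eta(x-s)ds$ and $f(y)=1/(z-y)$. ∎

**Lemma 2.** There is an absolute constant $C$ such that, for $t>0$ and $0<\eta\le1/3$,
$$\rho(t,x+i\eta)\le C\Big[t^{-1/2}+(1+B_2(x))\log\frac1\eta+(1+x^2)\int_0^te\Big].$$

*Proof.* Let $\ell=\log(1/\eta)$ and $\tau=\min(t,1/(2\ell))$. Solve $\dot z_s=G(s,z_s)$ backwards on $[t-\tau,t]$ from $z_t=x+i\eta$. Then $y_s=\operatorname{Im}z_s$ satisfies $-1/y_s\le\dot y_s=-\pi\rho\le0$. So $\eta\le y_s\le2$ and
$$\int_{t-\tau}^t\frac{\pi\rho}{y_s}\,ds\le\log\frac2\eta\le2\ell.$$
Jensen's inequality gives $|G|^2\le\pi\rho/y_s$, so $|z_s-z_t|\le\sqrt{2\tau\ell}\le1$. By (2.4) and (2.5), the oscillation of $G(s,z_s)$ is at most $2\ell B_2(x)+C(1+x^2)\int_0^te$.

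Finally, $a=\min_s\pi\rho(s,z_s)$ satisfies $a\tau\le y_{t-\tau}\le1/a$. Hence $a\le\tau^{-1/2}\le t^{-1/2}+\sqrt{2\ell}$. ∎

By (2.3), $\mu_t$ has no atoms for $t>0$. Weak continuity and tightness then show that $F_{\mu_t}(x)$ is uniformly continuous on $[\tau,T]\times\mathbb R$ for $0<\tau<T$.

## 3. A local energy estimate and freezing of the drift

Fix $L\ge1$. Let $\zeta=\xi^2$, where $\xi\in C_c^\infty(-2L,2L)$, $0\le\xi\le1$, and $\xi=1$ on $[-L,L]$. Put $\mathcal E(f)=\int\zeta f\,\Lambda(\zeta f)\ge0$. The next two lemmas have constants independent of the total mass, which allows us to rescale.

**Lemma 3.** Let $m$ be a finite positive measure and $c\in\mathbb R$, with $|G(i)|+|U(i)-c|\le K$. Fix $0<\eta\le1$, and regard $\rho$, $h$ and $u=U-c$ as functions of $x$. Put $X=\|\zeta\rho\|_3$. There is $C=C(K,L)$ such that $|u|\le C$ on $[-3L,3L]$ and
$$\|\zeta h\|_3+\mathcal E(u)\le C(1+X),\qquad\int\rho\,\zeta^2(\Lambda(\zeta u))^2\le C(1+X^3).$$
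Moreover, for every measurable $a$ with $|a|\le K$,

$$2\int\zeta\rho\,(h+a)\,\Lambda(\zeta u)\ge X^3-C.\tag{3.1}$$

*Proof.* By (2.2), $|G(i+i\eta)|+|U(i+i\eta)-c|\le C$. The measure $\rho(y)dy$ has Stieltjes transform $G(\cdot+i\eta)$, so
$$\int\frac{\rho(y)}{1+y^2}\,dy+\Big|\int\frac{y\rho(y)}{1+y^2}\,dy\Big|\le C.$$
In particular $\int_{-3L}^{3L}\rho\le C$. We have
$$U(i\eta)-U(i+i\eta)=-\frac1\pi\int\arctan(1/y)\,\rho(y)\,dy,$$
and $\arctan(1/y)=\frac{y+O(1)}{1+y^2}$. This bounds $u(0)$, and hence $u$ on $[-3L,3L]$.

For $|x|\le2L$ and $|y|>3L$ we have $\frac1{x-y}=\frac{-y+O_L(1)}{1+y^2}$. Therefore $\big|\int_{|y|>3L}\frac{\rho(y)}{x-y}dy\big|\le C$. Put $\nu=\zeta\rho$. Since $\zeta$ is Lipschitz, it follows that
$$\zeta h=H\nu+O(1)\quad\text{on }[-2L,2L].$$

Next, $\Lambda(\zeta u)=H\nu+\log|\cdot|*(\zeta'\rho+\zeta''u)$. Since $|\zeta'|\le C\sqrt\zeta$, Hölder's inequality gives
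$$\|\zeta'\rho\|_{3/2}\le C\|\sqrt\nu\|_6\,\|\sqrt\rho\|_{L^2(-2L,2L)}\le C\sqrt X.$$
Thus
$$\Lambda(\zeta u)=H\nu+O(1+\sqrt X)\quad\text{on }[-2L,2L].$$
The upper bounds follow from these two expansions, $\|H\nu\|_3\le CX$, and (2.1). The left side of (3.1) is at least
$$\int_{-2L}^{2L}\rho\,(H\nu)^2-C(1+X)\ge\frac{\pi^2}3X^3-C(1+X),$$
because $\rho\ge\nu$. This proves (3.1). ∎

**Lemma 4.** Let $(m_t)_{|t|\le\tau}$ be a continuous curve of finite positive measures satisfying (2.5), with $e\in L^1$. Suppose that $|b|\le K$ on $[-3L,3L]$, and that $|G(t,i)|+|U(t,i)-c|\le K$ for a constant $c$. Then $m_t(dy)dt$ has a density on $(-\tau/2,\tau/2)\times(-L,L)$ with $L^3$ norm at most $C(K,L,\tau)$.

*Proof.* At height $\eta$, write $\partial_tu=-\rho(h+a)-r$, where $r=P_\eta*(b1_{|y|>3L}m_t)$ and $|a|\le K$. We have $\|\zeta r\|_{C^2}\le C\eta e(t)$. By Lemma 3 and the symmetry of $\Lambda$,
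$$\frac d{dt}\mathcal E(u)\le-X^3+C+C\eta e(t).$$
Multiply by $\vartheta^3$, where $\vartheta=\tau^2-t^2$, and integrate by parts. Since $\mathcal E(u)\le C(1+X)$,
$$\int\vartheta^3X^3\le C+C\int\vartheta X+C\eta\int e.$$
Absorb the middle term by Young's inequality and let $\eta\to0$. ∎

After translation in time, Lemma 4 gives the $L^3_{\rm loc}$ assertion of Theorem 1(a). It also lets us read the equation pointwise at Lebesgue points of $b$.

**Lemma 5 (freezing).** Let $\mu$ be a weak solution and $x$ a Lebesgue point of $b$. Let $\eta_n\to0$, $t_n\to t_*>0$ and $z_n=x+i\eta_n$. Put
$$u_n(s)=\frac{U(t_n+s\eta_n,z_n)-U(t_n,z_n)}{\eta_n}.$$
Assume:

1. $G(t_n,z_n)\to h_*-i\pi\rho_*\in\mathbb C$.
2. $\sup_n\sup_{y\ge\eta_n}\rho(t_n,x+iy)<\infty$.
3. For some $q\in\mathbb R$, either $\limsup u_n(s)\le-qs$ for all $s\in\mathbb R$, or $\liminf u_n(s)\ge-qs$ for all $s\in\mathbb R$.

Then $q=\rho_*(h_*+b(x))$.

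*Proof.* The measures $m_s^n(E)=\eta_n^{-1}\mu_{t_n+s\eta_n}(x+\eta_nE)$ satisfy (2.5) with drift $b_n(y)=b(x+\eta_ny)$. Their Stieltjes transforms are $G_n(s,z)=G(t_n+s\eta_n,x+\eta_nz)$. Put $B=B_1(x)$. For $L\ge1$, (2.2), (2.4) and (2.5) give

$$|\partial_sG_n(s,iL)|\le\frac{|G_n(s,iL)|^2+B|G_n(s,iL)|}{L}+\varepsilon_n(s),\tag{3.2}$$

where $\varepsilon_n(s)=C\eta_ne(t_n+s\eta_n)$. Since $e$ is locally integrable, $\int_{-1}^1\varepsilon_n\to0$.

Take $L=1$ first. By hypothesis 1, (3.2) and (2.5), there are $\tau\in(0,1]$ and $K$ such that, for large $n$ and $|s|\le\tau$,

$$|G_n(s,i)|+|u_n(s)|\le K,\qquad|G_n(s,i)-G_n(0,i)|\le K|s|+o(1).\tag{3.3}$$

Now take $L$ large. Hypothesis 2 and (2.2) give $|G_n(0,iL)|\le C\log L$. By (3.2), $|G_n(s,iL)|\le C\log L+2$ for $|s|\le1$ and large $n$. Since $P_1(y)\le\frac2LP_L(y)$ for $|y|\ge L$,
$$\int_{|y|\ge L}P_1\,dm^n_s\le\frac{C\log L}L.$$
On $(-L,L)$ we apply Lemma 4, using (3.3). Hölder's inequality gives
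$$\int_{-\tau/2}^{\tau/2}\!\int P_1\,|b_n-b(x)|\,dm_s^n\,ds\le C_L\|b_n-b(x)\|_{L^{3/2}(-L,L)}+\frac{C\log L}L+\int_{-1}^1\varepsilon_n.$$
The last term accounts for $b_n$ on $|y|>1/\eta_n$. Let $n\to\infty$ and then $L\to\infty$. Since $x$ is a Lebesgue point, the left side tends to $0$.

We may therefore replace $b_n$ by $b(x)$ in the integrated equation for $u_n$. With (3.3), this gives
$$\limsup_n\big|u_n(s)+s\rho_*(h_*+b(x))\big|\le Cs^2\qquad(|s|\le\tau/2).$$
Compare with hypothesis 3 for small $s$ of both signs. ∎

## 4. The comparison principle

We prove Theorem 1(b), which implies uniqueness. Write $F_i(t,x)$, $U_i$, $\rho_i$, $h_i$, $e_i$ for the quantities attached to $\mu^i$. Note that $D\ge0$.

### Step 1. The initial time

We show that $\limsup_{t\downarrow0}D(t)\le D(0)$. This needs an argument because the initial data may have atoms.

Fix $\varepsilon>0$. By tightness there is $R$ such that $|F_1-F_2|\le\varepsilon$ and $|U_1-U_2|\le\varepsilon$ for $|x|\ge R$, $t\le1$ and $\eta\le1$. The function
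$$S(t)=\max_{|x|\le R}(U_1-U_2)(t,x+i\eta)$$
is absolutely continuous, and $S(0)\le D(0)$.

When $S(t)>\varepsilon$, a maximizer is a global maximizer in $x$. There $\rho_1=\rho_2$ and $h_1-h_2=\Lambda(U_1-U_2)\ge0$. By (2.4) and (2.5), $S'\le C/\eta+C\eta(e_1+e_2)$ for almost every such $t$. Hence
$$S(t)\le D(0)+\varepsilon+Ct/\eta+C\eta.$$
Choose $\eta=t^{3/4}$, and apply (2.3) and Lemma 2 with $r=t^{2/3}$. This gives $\sup_{|x|\le R}|U_i-F_i|\to0$ as $t\downarrow0$, which proves the claim.

It remains to exclude $D(t_2)>D(t_1)$ with $0<t_1<t_2$. Suppose that this happens.

### Step 2. Doubling the time variable

Fix $T>t_2$ and $\theta>0$ with $D(t_2)-\theta/(T-t_2)>D(t_1)$. On $[t_1,T)\times[t_1,T]\times\mathbb R$ consider
$$F_1(t,x)-F_2(s,x)-\frac{(t-s)^2}{2\varepsilon}-\frac\theta{T-t}.$$
Its supremum $M$ is at least $D(t_2)-\theta/(T-t_2)>0$. By tightness it is attained at a point $(t_0,s_0,x_0)$. We have $T-t_0\ge\theta$ and $|t_0-s_0|\le\sqrt{2\varepsilon}$. By uniform continuity we can fix $\varepsilon$ so small that $t_0,s_0\in(t_1,T)$.

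Put $a=(t_0-s_0)/\varepsilon$ and
$$\psi_1(t)=\frac\theta{T-t}+\frac{(t_0-s_0)^2}{2\varepsilon}+a(t-t_0)+\frac{2(t-t_0)^2}\varepsilon,\qquad\psi_2(s)=a(s-s_0)-\frac{2(s-s_0)^2}\varepsilon.$$
Define
$$\Psi(t,s,x)=\big(F_1(t,x)-\psi_1(t)\big)-\big(F_2(s,x)-\psi_2(s)\big).$$
Then $\Psi(t_0,s_0,x_0)=M$, and
$$\Psi\le M-\frac{(t-t_0)^2+(s-s_0)^2}\varepsilon,\qquad\Psi\le F_1(t,x)-F_2(s,x).$$

The functions $q_i=-\psi_i'$ satisfy $q_1(t_0)<q_2(s_0)$. Reflecting space and exchanging the two solutions preserves our hypotheses. It replaces $(\psi_1,\psi_2)$ by $(-\psi_2,-\psi_1)$, and so $(q_1,q_2)$ by $(-q_2,-q_1)$. We may therefore assume $q_2(s_0)>0$.

Choose constants $0<J_1<J_2$ and small compact intervals $I_1,I_2\subset(t_1,T)$, centred at $t_0,s_0$, such that
$$q_1\le J_1\text{ on }I_1,\qquad q_2\ge J_2\text{ on }I_2.$$
There are $\delta\in(0,1/3)$ and $R$ such that

$$\Psi\le M-4\delta\quad\text{if }|x|\ge R,\text{ or if $t$ or $s$ lies outside the middle half of its interval.}\tag{4.1}$$

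### Step 3. Smoothing

Fix $\varepsilon_0\in(0,\frac12]$ with $\frac{1-\varepsilon_0}{1+\varepsilon_0}\ge J_1/J_2$. Let $\chi\in C_c^\infty(-R-1,R+1)$ equal $1$ on $[-R,R]$. To remove the far part of the drift, define for $R'\ge R+2$ and $\eta\le1$
$$A_i(t,x)=\chi(x)\int_0^tP_\eta*(b_i1_{|y|>R'}\mu^i_r)(x)\,dr,$$
$$f_i(t,x)=U_i(t,x+i\eta)+A_i(t,x)-\psi_i(t).$$
By Lemma 1, $\eta^{-1}\|A_i(t,\cdot)\|_{C^2}\to0$ as $R'\to\infty$, uniformly in $\eta\le1$ and $t\le T$. By tightness, $\rho_i\ge c\eta$ on $[0,T]\times[-R-1,R+1]$. So we can fix $R'$, independent of $\eta$, such that

$$|\partial_xf_i-\rho_i|\le\varepsilon_0\rho_i,\qquad\Lambda f_i=h_i+O(\eta).\tag{4.2}$$

Let $B$ bound $|b_1|$ and $|b_2|$ on $[-R',R']$. For $|x|\le R$, (2.5) gives $|\partial_tf_i+\rho_ih_i-q_i|\le B\rho_i$ for a.e. $t$. The functions $\rho_i,h_i,q_i$ are continuous in $t$. Hence, at any interior extremum of $f_i(\cdot,x)$,

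$$|h_i-q_i/\rho_i|\le B.\tag{4.3}$$

From now on $\eta$ is so small that $|f_1(t,x)-f_2(s,x)-\Psi(t,s,x)|\le\delta$ on $I_1\times I_2\times\mathbb R$.

### Step 4. The contact set

Define
$$g_1(x)=\max_{t\in I_1}f_1(t,x),\qquad g_2(x)=\min_{s\in I_2}f_2(s,x).$$
These functions are Lipschitz and nondecreasing, and $\int g_i'=1$. Put
$$w=g_1-g_2,\qquad\bar w(x)=\max\Big(M-2\delta,\ \sup_{y\le x}w(y)\Big),\qquad\kappa=\bar w'.$$
We have $|\max w-M|\le\delta$, and $w\le M-3\delta$ for $|x|\ge R$. Thus $\kappa$ is nonnegative, bounded and supported in $[-R,R]$, and $\delta\le\int\kappa\le1$.

Call $x$ a *contact point* if $\bar w,g_1,g_2$ are differentiable at $x$, the values $H\kappa(x)$ and $Hg_i'(x)$ exist, and $\kappa(x)>0$. Almost every point of $\{\kappa>0\}$ is a contact point.

At a contact point, $w(x)=\bar w(x)\ge M-2\delta$. Choose times $\tau_i\in I_i$ with $g_i(x)=f_i(\tau_i,x)$. By (4.1), $\tau_i$ lies in the middle half of $I_i$, so (4.3) holds. Below, $\rho_i,h_i,q_i$ are evaluated at time $\tau_i$.

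The smooth function $f=f_1(\tau_1,\cdot)-f_2(\tau_2,\cdot)$ lies below $\bar w$ and touches it at $x$. Hence $f'(x)=\kappa(x)>0$, and (4.2) gives

$$\kappa\le2\rho_1,\qquad\frac{q_1}{\rho_1}\le\frac{J_1}{\rho_1}\le\frac{J_2}{\rho_2}\le\frac{q_2}{\rho_2}.\tag{4.4}$$

Also $\bar w-f\ge\delta$ outside $[-R,R]$, so
$$\Lambda f(x)-H\kappa(x)=\int\frac{\bar w(y)-f(y)}{(x-y)^2}\,dy\ge\frac{2\delta}R.$$
Put $c_0=\delta/(2R)$. Using (4.2)–(4.4), we conclude that for small $\eta$, at every contact point,

$$H\kappa+2c_0\le h_1-h_2\le2B.\tag{4.5}$$

### Step 5. The function $\kappa$ does not concentrate

We claim that

$$\|\kappa\|_{3/2}\le C(B,R),\quad\text{uniformly in }\eta.\tag{4.6}$$

On the upper half-plane let $\Gamma(z)=2B-\int\frac{\kappa(y)}{z-y}dy$. Then $\operatorname{Im}\Gamma>0$, and $\Gamma^2-4B^2$ belongs to the Hardy space $H^2$. So $\operatorname{Im}\Gamma^2$ is the Poisson integral of $2\pi\kappa(2B-H\kappa)$, which is nonnegative by (4.5). Hence $\Gamma$ takes values in the first quadrant, and
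$$\operatorname{Re}\,(e^{-i\pi/4}\Gamma)^{3/2}\ge\cos(3\pi/8)\,|\Gamma|^{3/2}.$$
A positive harmonic function dominates the Poisson integral of its boundary values, and $|\Gamma|\ge\pi\kappa$ on the boundary. Evaluating at $i$ gives
$$\cos(3\pi/8)\int P_1\,(\pi\kappa)^{3/2}\le|\Gamma(i)|^{3/2}\le(2B+1)^{3/2}.$$
This proves (4.6).

### Step 6. Freezing at good contact points

Take a sequence $\eta_n\to0$, with corresponding functions $\kappa_n$. For $K\ge1$, let $E_{n,K}$ be the set of contact points at height $\eta_n$ where
$$\kappa_n\ge1/K,\qquad\mathcal Mg_i'\le K,\qquad|Hg_i'|\le K\qquad(i=1,2).$$

**Claim.** Let $x$ be a Lebesgue point of $b_1$ and $b_2$ with $b_1(x)\ge b_2(x)$. Then only finitely many $n$ satisfy both $x\in E_{n,K}$ and $H\kappa_n(x)>-c_0$.

Suppose there are infinitely many, and restrict to them. By (4.5), $h_1-h_2\ge c_0$. We verify the three hypotheses of Lemma 5 for each solution, at the times $\tau_i$.

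*Hypothesis 1.* We have $\partial_xf_i(\tau_i,x)=g_i'(x)\le K$, so $\rho_i\le2K$. By (4.4), $\rho_1\ge1/(2K)$, so $h_1$ is bounded by (4.3). Moreover
$$0<J_2/\rho_2\le h_2+B\le h_1+B.$$
Thus $h_2$ is bounded and $\rho_2$ is bounded away from $0$. Along a subsequence, $\tau_i,h_i,\rho_i,q_i$ all converge, and the limits of the $\rho_i$ are positive.

*Hypothesis 2.* The function $d=g_i-f_i(\tau_i,\cdot)$ has constant sign and vanishes at $x$. Hence
$$\int\frac{|d(y)|}{(x-y)^2}\,dy=|\Lambda f_i(\tau_i,x)-Hg_i'(x)|\le C,$$
with $C$ independent of $n$. So for each $r>0$ there are $y_-\in[x-2r,x-r]$ and $y_+\in[x+r,x+2r]$ with $|d(y_\pm)|\le Cr$. By (4.2),
$$\frac12\int_{x-r}^{x+r}\rho_i(\tau_i,y+i\eta_n)\,dy\le f_i(\tau_i,y_+)-f_i(\tau_i,y_-)\le g_i(x+2r)-g_i(x-2r)+Cr\le C'r.$$
The maximal function of $\rho_i(\tau_i,\cdot+i\eta_n)$ at $x$ is therefore bounded uniformly in $n$. It dominates the Poisson averages of this function, which are the values $\rho_i(\tau_i,x+iy)$ for $y\ge\eta_n$.

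*Hypothesis 3.* For fixed $s$, Lemma 1 gives $A_i(\tau_i+s\eta_n,x)-A_i(\tau_i,x)=o(\eta_n)$. The time $\tau_i$ is an extremum of $f_i(\cdot,x)$ over $I_i$ and lies in the middle half of $I_i$. So hypothesis 3 holds with $q=\lim q_i$.

Lemma 5 and (4.4) now give, for the limiting values,
$$c_0\le h_1-h_2=\frac{q_1}{\rho_1}-\frac{q_2}{\rho_2}-b_1(x)+b_2(x)\le0.$$
This contradiction proves the claim.

### Step 7. Conclusion

By (2.1),
$$c_0\delta\le\int\kappa_n\,(H\kappa_n+c_0).$$
By (4.5), the integrand is at most $2B\kappa_n$ almost everywhere.

On $E_{n,K}$ we have $\kappa_n\le g_1'\le K$. By the claim and dominated convergence applied to the positive part, the integral over $E_{n,K}$ has nonpositive upper limit.

Outside $E_{n,K}$, either $\kappa_n<1/K$, or $x$ lies in a set of measure at most $C/K$, by the weak $(1,1)$ bounds. Using (4.6), we obtain
$$c_0\delta\le2B\big(2R/K+CK^{-1/3}\big).$$
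This is false for large $K$, and Theorem 1(b) is proved. ∎

## 5. Existence and the law of large numbers

For $f\in C_b^2$, Itô's formula gives

$$d\langle\mu^N_t,f\rangle=\Big[\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,d\mu^N_td\mu^N_t+\Big\langle\mu^N_t,\,bf'+\frac1N\Big(\frac1\beta-\frac12\Big)f''\Big\rangle\Big]dt+dZ^f,\tag{5.1}$$

where $d\langle Z^f\rangle=\frac2{\beta N^2}\langle\mu^N_t,f'^2\rangle dt$. Every continuous local martingale $Z$ starting at $0$ satisfies

$$\mathbb P\Big(\sup_t\big(Z_t-\tfrac a2\langle Z\rangle_t\big)\ge r\Big)\le e^{-ar}\qquad(a,r>0).\tag{5.2}$$

By Borel–Cantelli, any sequence of martingales with $\langle Z\rangle_T\le C/N^2$ tends to $0$ uniformly on $[0,T]$, almost surely. All asymptotic statements in this section hold almost surely, with deterministic constants.

**Compactness.** The function $f_R=y^2/(R^2+y^2)$ satisfies $|f_R''|\le CR^{-2}$ and $bf_R'\le2\gamma(f_R+R^{-2})$. Gronwall's lemma gives
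$$\limsup_N\sup_{t\le T}\langle\mu^N_t,f_R\rangle\le C_T\big(\langle\mu_0,f_R\rangle+R^{-2}\big),$$
which tends to $0$ as $R\to\infty$. For $f\in C_c^2$, the drift in (5.1) is bounded. Using a countable dense family of such $f$ and Arzelà–Ascoli, we find that $(\mu^N)$ is relatively compact in $C([0,T],\mathcal P(\mathbb R))$.

Let $e_N(t)=\langle\mu^N_t,|b|/(1+y^2)\rangle$. Taking $f=-(1+y^2)^{-1/2}$, as in Lemma 1, gives $\limsup_N\int_0^Te_N\le C$.

**Energy at height $1/N$.** Let $U_N,G_N,\rho_N,h_N$ be attached to $\mu^N$. By (5.1), the drift of $U_N$ is

$$-\rho_Nh_N-P_\eta*(b\mu^N_t)+\frac1N\Big(\frac1\beta-\frac12\Big)\partial_x\rho_N.\tag{5.3}$$

Take $\eta=1/N$. By (2.2), the last term is at most $\rho_N/2$ in absolute value, so it can be included in the function $a$ of Lemma 3.

The second-order Itô term for $\mathcal E(U_N)$ is $\frac2{\beta N^3}\sum_i\mathcal E(P_\eta(\cdot-\lambda_i))$. It is bounded, since $\mathcal E(g)\le\pi\|\zeta g\|_2\|(\zeta g)'\|_2$ gives $\mathcal E(P_\eta(\cdot-\lambda_i))\le CN^2$. As in Lemma 4, with $X=\|\zeta\rho_N\|_3$,
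$$d\mathcal E(U_N)\le(-X^3+C+Ce_N/N)\,dt+dZ.$$
Jensen's inequality and Lemma 3 give
$$\frac{d\langle Z\rangle}{dt}\le\frac8{\beta N^2}\int\rho_N\,\zeta^2(\Lambda(\zeta U_N))^2\le\frac C{N^2}(1+X^3).$$

Let $\vartheta=t(T-t)$. By (5.2) with $a=N$ and $r=1$, for all large $N$,
$$\int_0^T\vartheta^3dZ\le1+\frac CN\int_0^T\vartheta^3(1+X^3)\,dt.$$
The argument of Lemma 4 now bounds $\int\vartheta^3X^3$. Since also $\|\zeta h_N\|_3\le C(1+X)$, for any compact interval $I\subset(0,T)$ we obtain

$$\limsup_N\int_I\int_{-L}^L|G_N(t,x+i/N)|^3\,dx\,dt\le C.\tag{5.4}$$

**An occupation estimate.** We claim that for each bounded Borel $g\ge0$ supported in $[-L,L]$,

$$\limsup_N\int_I\langle\mu^N_t,g\rangle\,dt\le C\|g\|_3,\tag{5.5}$$

with $C$ independent of $g$.

Let $\phi(y)=\frac12\operatorname{sgn}(y)(1-N|y|)_+$, so that $\phi'=\delta_0-\frac N21_{[-1/N,1/N]}$. Let $f$ be the compactly supported primitive of $\phi*g$. Then $|f'|\le\|g\|_\infty/N$ and $|f|\le\|g\|_\infty/N^2$.

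Since $f'$ is Lipschitz, the Itô–Tanaka and occupation time formulas give Itô's formula for $f(\lambda_i)$, with $f''=g-\frac N21_{[-1/N,1/N]}*g$. Sum over $i$ and multiply by $\beta$. The boundary terms are $O(1/N)$, and the martingale has bracket $O(N^{-2})$. Thus
$$\int_I\langle\mu^N_t,g\rangle\,dt=o(1)+\int_I\int g(x)Q(t,x)\,dx\,dt,$$
where
$$Q=\frac12\#\{i:|\lambda_i-x|\le\tfrac1N\}-\beta\sum_ib(\lambda_i)\phi(\lambda_i-x)-\frac\beta{2N}\sum_{i\ne j}\frac{\phi(\lambda_i-x)-\phi(\lambda_j-x)}{\lambda_i-\lambda_j}.$$

Put $y_j=N(\lambda_j-x)$ and
$$Y=|G_N(t,x+i/N)|=\Big|\sum_j\frac{y_j+i}{1+y_j^2}\Big|.$$
At most $5Y$ indices satisfy $|y_j|\le2$. So the first two terms of $Q$ are at most $CY$. All difference quotients of $\phi$ are at least $-N/2$, so the pairs with $|y_i|,|y_j|\le2$ contribute at most $CY^2$. The remaining pairs contribute
$$-\beta\sum_{|y_i|\le1}\phi(\lambda_i-x)\sum_{|y_j|>2}\frac1{y_i-y_j}.$$
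Here $\frac1{y_i-y_j}=\frac{-y_j+O(1)}{1+y_j^2}$, so the inner sum is $O(Y)$. Therefore $Q\le C(1+Y^2)$, and (5.5) follows from (5.4) and Hölder's inequality.

**Identification of the limit.** Choose continuous $b^{(k)}\to b$ in $L^3_{\rm loc}$. Almost surely, (5.5) holds simultaneously for all integer $L$, all $I$ with rational endpoints, all $g=|b-b^{(k)}|1_{[-L,L]}$, and a countable dense family of continuous $g$.

Let $\mu$ be any limit point of $(\mu^N)$. The continuous test functions show that $\int_I\langle\mu_t,g\rangle dt\le C\|g\|_3$ for all Borel $g\ge0$ supported in $(-L,L)$.

Fix $f\in C_c^2$. On $I$, replacing $b$ by $b^{(k)}$ in the drift term causes an error that vanishes as $k\to\infty$, both for $\mu$ and asymptotically for $\mu^N$. An initial time interval of length $\tau$ contributes $O(\tau)$. So the drift term of (5.1) passes to the limit. The double integral passes to the limit because its kernel is bounded and continuous. Hence $\mu$ is a weak solution.

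Every $\mu_0$ is a limit of empirical measures of distinct points, so this proves existence. By uniqueness, the whole sequence converges. Convergence in $d_K$ follows from the uniform continuity of $F_{\mu_t}(x)$ on $[\tau,T]\times\mathbb R$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By Theorem 1(b) we may assume $\mu_0=\mu^N_0$. We may also assume that $N$ is large. Let $\ell$ be the Lipschitz constant of $b$, and put $d(t)=d_K(\mu^N_t,\mu_t)$ and $\Delta=U_N-U$.

**Reduction to the smoothed functions.** For a suitable $C$, the process $e^{-Ct}(1+\langle\mu_t^N,y^2\rangle)$ is a positive supermartingale. Put $p=k+2$. With probability at least $1-\frac12N^{-k}$, all particles stay in $[-N^p,N^p]$ up to time $T$.

Let $A=2p+3$, $\eta_*=N^{-A}$ and $r=N\eta_*$. Since $e$ is bounded, Lemma 2 and (2.3) give $\mu_t([x-2r,x+2r])\le1/N$ for $|x|\le2N^p$ and $1/N\le t\le T$. We also have
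$$F_{\mu^N_t}(x)\le U_N(t,x+r+i\eta_*)+\tfrac1N,\qquad U(t,x+r+i\eta_*)\le F_{\mu_t}(x+2r)+\tfrac1N,$$
and the symmetric lower bounds. On the event above, it follows that

$$d(t)\le\sup_{|x|\le2N^p}|\Delta(t,x+i\eta_*)|+\frac3N\qquad(1/N\le t\le T).\tag{6.1}$$

**Characteristics.** Let $\bar G=(G_N+G)/2=\bar h-i\pi\bar\rho$. From a deterministic point $z_0$, solve
$$\dot z_t=\bar G(t,z_t)+b(x_t),\qquad z_t=x_t+i\eta_t.$$
This path is adapted and $C^1$. Since $\dot\eta_t=-\pi\bar\rho$,

$$\int_0^t\frac{\pi\bar\rho}{\eta_s}\,ds=\log\frac{\eta_0}{\eta_t}.\tag{6.2}$$

We have $\rho_Nh_N-\rho h=(\rho_N-\rho)\bar h+(h_N-h)\bar\rho$. So by (2.2), (2.5) and (5.3), the nonlinear terms cancel along the path:
$$d\Delta(t,z_t)=\Big[-\int\big(b(y)-b(x_t)\big)P_{\eta_t}(x_t-y)\,(\mu^N_t-\mu_t)(dy)+\frac1N\Big(\frac1\beta-\frac12\Big)\partial_x\rho_N\Big]dt+dZ.$$

The integrand in the first term has total variation at most $\ell\int(P_\eta+|yP_\eta'|)\,dy=2\ell$. So that term is at most $2\ell\,d(t)$ in absolute value. The second term is at most $\bar\rho/(N\eta_t)$ in absolute value. Finally, $d\langle Z\rangle\le C\bar\rho\,(N^2\eta_t)^{-1}dt$.

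Suppose $\eta_*\le\eta_0\le\sqrt{1+2T}$, and stop the path when $\eta_t=\eta_*/2$. By (6.2), $\langle Z\rangle\le C\log N/N^2$. Also $\Delta(0,\cdot)=0$. By (5.2),

$$|\Delta(t,z_t)|\le2\ell\int_0^td(s)\,ds+C\frac{\log N}N\tag{6.3}$$

up to the stopping time, outside an event of probability $N^{-k'}$. Here $k'$ can be made arbitrarily large by increasing $C$.

Hence, with probability at least $1-\frac12N^{-k}$, (6.3) holds simultaneously for all $z_0$ in a grid of mesh $N^{-6A}$ in the box
$$|x|\le N^{A+1},\qquad\eta_*\le\eta\le\sqrt{1+2T}.$$

**From the grid to all points.** Fix $t\le T$ and $|x|\le2N^p$. Run the characteristic $z_s$ backwards from $z_t=x+i\eta_*$. Since $|\bar G|\le1/\eta$, its starting point lies in the box. Let $z_s'$ be the characteristic from a nearest grid point.

As long as $|z_s'-z_s|\le\eta_*/2$, we have $|\bar G'|\le4\pi\bar\rho(s,z_s)/\eta_s$ on the segment joining the two points. Gronwall's lemma and (6.2) give
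$$|z_s'-z_s|\le CN^{-6A}\eta_*^{-4}\le\eta_*/N.$$
So this bound persists up to time $t$. Since $|\nabla\Delta|\le C/\eta$, (6.3) holds at $x+i\eta_*$ with an extra error $C/N$.

With (6.1), and the bound $d\le1$ on $[0,1/N]$, we get
$$d(t)\le2\ell\int_{1/N}^td(s)\,ds+C\frac{\log N}N\qquad(1/N\le t\le T).$$
Gronwall's lemma finishes the proof. ∎

## 7. Proof of Theorem 3

**(a)** Suppose first that $\mu_0$ is supported in $[-R,R]$, with $R$ so large that $b\le-c$ on $[R,\infty)$. Let $\omega$ be the semicircle law on $[R,R+4/c]$. On this interval $|H\omega|\le c$. Define $b_1=-H\omega$ there and $b_1=b$ elsewhere.

Then $b_1\ge b$, and $\omega$ is stationary for $b_1$. Theorem 1(b) gives $F_\omega\le F_{\mu_t}$ for all $t$. With the reflected argument, all $\mu_t$ are supported in one compact interval.

In this section $\rho_t$ denotes the density of $\mu_t$. Lemma 4 gives $\sup_{t\ge1}\int_t^{t+1}\|\rho_s\|_3^3\,ds<\infty$. So (1.2) reads $\partial_t\rho+\partial_x(\rho v_t)=0$, where $v_t=H\rho_t+b$ and $\rho v_t\in L^{3/2}_{\rm loc}$.

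Let $V'=-2b$ and
$$\Sigma(\rho)=\int V\rho-\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy.$$
Mollifying in space with a compactly supported kernel gives
$$\frac d{dt}\Sigma(\rho^\varepsilon)=-2\int(\rho v_t)^\varepsilon\,(H\rho^\varepsilon+b).$$
Integrate between two times at which $\rho\in L^3$, and let $\varepsilon\to0$ using $L^{3/2}$–$L^3$ duality. Since $\Sigma$ is bounded below on a fixed compact interval, we obtain $\int_2^\infty\!\int\rho_tv_t^2\,dx\,dt<\infty$.

Hence there are $t_n\to\infty$ with $\|\rho_{t_n}\|_3\le C$ and $\int\rho_{t_n}v_{t_n}^2\to0$. Along a subsequence, $\rho_{t_n}$ converges weakly in $L^3$ to a probability density $\sigma$. At time $t_n$, the bracket in (1.2) equals $\int f'\rho_{t_n}v_{t_n}$, which tends to $0$. It also converges to the bracket at $\sigma$. So $\sigma$ is stationary. Since $F_\sigma$ is continuous, $d_K(\mu_{t_n},\sigma)\to0$. By Theorem 1(b), $d_K(\mu_t,\sigma)\to0$.

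For general $\mu_0$, let $\mu^{(k)}_0$ be $\mu_0$ conditioned on $[-k,k]$. Theorem 1(b) gives $\sup_td_K(\mu^{(k)}_t,\mu_t)\to0$. So the stationary limits $\sigma_k$ converge in $d_K$ to a probability measure $\sigma$, and $d_K(\mu_t,\sigma)\to0$. The solution started from $\sigma$ stays within $2d_K(\sigma,\sigma_k)$ of $\sigma$ for every $k$. Hence $\sigma$ is stationary.

**(b)** By (a), it suffices to show that any stationary measure $\nu$ equals $\sigma$. Both have densities in $L^1\cap L^3_{\rm loc}$, which we denote by the same letters. By Lemma 1, $\nu(H\nu+b)=0$ a.e.

Suppose that $w=F_\sigma-F_\nu$ has maximum $2\delta>0$. Put
$$\bar w(x)=\max\Big(\delta,\ \sup_{y\ge x}w(y)\Big),\qquad\kappa=-\bar w'.$$
Then $\kappa\ge0$ is a nonzero, compactly supported function in $L^3$.

At almost every $x$ with $\kappa(x)>0$, we have $w(x)=\bar w(x)$ and $\nu(x)-\sigma(x)=\kappa(x)$. Thus $\nu(x)>0$ and $F_\sigma(x)\ge\delta$, and so
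$$\Lambda w(x)=H\sigma(x)-H\nu(x)=v(x)\le0.$$
On the other hand, $\bar w\ge w$, with equality at $x$ and strict inequality near infinity. Hence $\Lambda w(x)>\Lambda\bar w(x)=-H\kappa(x)$.

So $H\kappa>0$ a.e. on $\{\kappa>0\}$, contradicting (2.1). Therefore $F_\sigma\le F_\nu$. The reflected argument gives the opposite inequality. ∎

**The quartic potential.** For $V=x^4/4+cx^2/2$ with $c\ge-2$, the equilibrium density is $\frac1\pi(\frac{x^2}2+b_0)\sqrt{a^2-x^2}$ on $[-a,a]$, with $b_0\ge0$ (see [DGM]). Outside $[-a,a]$ we have $v=-\operatorname{sgn}(x)(\frac{x^2}2+b_0)\sqrt{x^2-a^2}$. So Theorem 3(b) gives convergence to equilibrium from every initial measure.

**Connected support is not enough.** Take a smooth $V\ge x^2/2$ that equals $x^2/2$ outside $[6,14]$ and $100+(x-10)^2/2$ on $[7,13]$. Its equilibrium measure is the semicircle law on $[-2,2]$. The translate of this law by $10$ is also stationary. So Conjecture 5.2 of [LLX] fails as stated, and some additional hypothesis, such as the sign condition in Theorem 3(b), is needed.
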